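# Storage Capacity of Optically Thick Λ-Type Media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many modes of light can be stored, and how efficiently, in a single pass through Λ-type atoms of optical depth $d$. We derive a closed-form bound that holds for any dependence of the control field and the detunings on position and time, with no adiabatic approximation. For many modes the bound is attained by ordinary EIT cells separated by lossless mode converters. The least write error for $1\ll M\ll d$ modes is $(2\ln2)M/d$, and the largest quantum capacity at large depth is about $0.166\,d$ qubits. Without converters, an explicit position-dependent control field reaches the write efficiency $d/(d+2M)$. This is optimal for one mode and exceeds the known optimum for uniform control.

---

Under electromagnetically induced transparency (EIT) a light pulse travels as a dark-state polariton, which becomes a stationary spin wave when the control field is switched off. Fleischhauer and Lukin [1] showed that this transfer is faithful in the adiabatic limit, provided the optical depth $d$ far exceeds the number of pulse lengths that fit into the medium. (The resonant intensity transmission is $e^{-2d}$.) Later work made the condition quantitative. If all atoms see the same control pulse, the least write error for one mode is about $2.9/d$ [2]. Numerical studies of particular protocols found mode numbers that grow as $\sqrt d$ for EIT and as $d$ for echo memories [3]. Here we find the limit for all protocols in which the light passes the atoms once, and we construct a memory that reaches it.

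For $M$ modes the limit is

$$
\eta_*(R)=\exp\Big[-\frac2\pi\int_0^{\pi/2}\arctan(R\beta)\cot\beta\,d\beta\Big],\qquad R=\frac{2M}{d}. \tag{1}
$$

For every $M$ and $d$, the mean write efficiency of $M$ orthogonal modes is at most $\eta_*$. The worst-case efficiency of writing and reading an $M$-dimensional space of pulses is at most $\eta_*^2$. Both values are approached as $M,d\to\infty$ at fixed $R$, if lossless mode converters may be placed between slices of the medium. This also fixes the number of qubits that such a memory can hold per unit of optical depth.

Let the signal $E$ couple the ground state $|b\rangle$ to the excited state $|a\rangle$, and let a control field $\Omega$ couple $|a\rangle$ to the storage state $|c\rangle$. In the notation of [1], $d=g^2NL/\gamma_{ab}c$. We measure retarded time in units of $1/\gamma_{ab}$ and label the atoms by $x\in[0,C]$, where $C=d/2$. For a weak signal the normalized optical and Raman coherences $P$ and $S$ obey [1,2]

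$$
\begin{aligned}
\partial_xE&=i\sqrt2\,P,\\
\partial_tP&=-(1+i\Delta)P+i\sqrt2\,E+i\Omega S,\\
\partial_tS&=-(\gamma_s+i\delta)S+i\Omega^*P .
\end{aligned}\tag{2}
$$

The control $\Omega$, the detunings $\Delta,\delta$ and the decay rate $\gamma_s\ge0$ are arbitrary bounded functions of $x$ and $t$. At finitely many positions we also allow a passive linear optical element, that is, any contraction acting on $E$.

The atoms start in $|b\rangle$, and only $S$ survives the storage interval. Writing is then a linear map $W$ from $E(0,t)$ to the spin wave $S(x)$ at the final time. Since the noise inputs are in the vacuum state, each pair of singular modes of $W$ forms a pure-loss channel [2,3]. The efficiencies $\eta_1\ge\eta_2\ge\dots$ are the eigenvalues of $W^\dagger W$.

The upper bound uses just one property of (2). The two atomic equations give

$$
\partial_t\big(|P|^2+|S|^2\big)=|E|^2-|E+i\sqrt2P|^2-2\gamma_s|S|^2 .
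$$

At fixed $x$, define an operator $U_x$ and a vector $s_x$ in the space of pulse shapes by $U_xE=E+i\sqrt2P$ and $s_x^\dagger E=S(x)$. Integration over time yields

$$
\partial_xE=(U_x-1)E,\qquad U_x^\dagger U_x+s_xs_x^\dagger\le1 . \tag{3}
$$

The term $s_xs_x^\dagger$ has rank one because each atom has one storage level. This is what makes different modes compete.

We now construct a quantity that must decrease along the medium whenever much light is stored. Take a function $0<D(y)\le1$ with $1/D-1$ integrable on $(0,\infty)$, and put

$$
w(h)=\frac2\pi\int_0^\infty\frac{h^2}{h^2+y^2}\,\frac{dy}{D(y)},\qquad
\lambda=\frac2\pi\int_0^\infty\Big(\frac1D-1+\ln D\Big)dy . \tag{4}
$$

The function $w$ increases from $0$ to $\infty$. Let $h(w)$ be its inverse, and define $\varphi$ by $\varphi(0)=0$ and $\varphi'(w)=h(w)/w$. For the $D$ chosen below, $\varphi'$ is continuous down to $w=0$.

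Send in $M$ pulses, and let $F=F_x$ be the operator whose columns are their shapes at $x$. The operator $H=F\varphi'(F^\dagger F)F^\dagger=h(FF^\dagger)$ is nonnegative and has finite rank. By (3),

$$
\partial_x\operatorname{Tr}\varphi(F^\dagger F)=2\operatorname{Re}\operatorname{Tr}(U_x-1)H
\le2\operatorname{Tr}\Big[\sqrt{H^2-Hs_xs_x^\dagger H}-H\Big]. \tag{5}
$$

Here we used $\operatorname{Re}\operatorname{Tr}U_xH\le\operatorname{Tr}(HU_x^\dagger U_xH)^{1/2}$ and the operator monotonicity of the square root.

Apply the identity $a-b=\pi^{-1}\int_0^\infty\ln[(a^2+y^2)/(b^2+y^2)]\,dy$ to the eigenvalues, and use the formula for the determinant of a rank-one perturbation. The right side of (5) becomes $(2/\pi)\int_0^\infty\ln D_x\,dy$, where

$$
D_x(y)=1-s_x^\dagger\frac{H^2}{H^2+y^2}s_x>0 .
$$

The same function describes the stored light, since

$$
\sum_k|S_k(x)|^2=s_x^\dagger w(H)s_x=\frac2\pi\int_0^\infty\frac{1-D_x}{D}\,dy .
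$$

Adding the two expressions and using $\ln D_x\le\ln D+D_x/D-1$ eliminates $D_x$, and with it every detail of the protocol:

$$
\sum_k|S_k(x)|^2+\partial_x\operatorname{Tr}\varphi(F^\dagger F)\le\lambda . \tag{6}
$$

A passive element cannot increase $\operatorname{Tr}\varphi(F^\dagger F)$, because $\varphi$ is increasing. Choose as inputs the first $M$ singular modes, with arbitrary squared norms $\rho_k\ge0$. Integrating (6) over $x$ and dropping the nonnegative term at the exit gives

$$
\sum_{k\le M}\rho_k\eta_k\le\lambda C+\sum_{k\le M}\varphi(\rho_k). \tag{7}
$$

The best $D$ comes from a Wiener–Hopf factorization. Fix $R>0$, write $m=\eta_*(R)$, and define

$$
K(z)=1+\frac R2\ln\frac{z+m}{z-m},\qquad
\psi(z)=\exp\Big[\frac2\pi\int_0^\infty\frac{y\,\theta(y)}{y^2+z^2}\,dy\Big], \tag{8}
$$

with $\theta(y)=\arctan[R\arctan(m/y)]$.

The function $K$ is analytic off $[-m,m]$. It satisfies $K(z)+K(-z)=2$ and $K(iy)=1-iR\arctan(m/y)$, and $\operatorname{Re}K>1$ for $\operatorname{Re}z>0$.

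The function $\psi$ is analytic and has no zeros for $\operatorname{Re}z>0$, and it tends to 1 at infinity. Near the origin $|\psi|$ lies between two constant multiples of $|z|^{-\alpha}$, where $\alpha=2\theta(0)/\pi\in(0,1)$. The substitution $y=m\cot\beta$ and Eq. (1) give $m\psi(m)=1$.

At $z=iy$ with $y>0$, both $K$ and $\psi$ have the phase $-\theta(y)$. We may therefore set $D(y)=K(iy)/\psi(iy)>0$. By Schwarz reflection, $K/\psi$ extends to an even function that is analytic off $[-m,m]$ and tends to 1 at infinity. It is bounded near $0$ and only logarithmically singular at $\pm m$. Just above $(0,m)$ its imaginary part is $-\pi R/2\psi$. Cauchy's formula then gives

$$
D(y)=1-R\int_0^m\frac{h^2}{h^2+y^2}\,\frac{dh}{h\psi(h)} . \tag{9}
$$

Thus $D\le1$ and $1-D=O(y^{-2})$ at large $y$, while $D$ vanishes like $y^\alpha$ at small $y$. This $D$ is therefore admissible.

Moreover $\operatorname{Re}\psi(iy)=1/D(y)$. Poisson's formula for the half-plane applies because $\alpha<1$, and comparison with (4) shows that

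$$
w(h)=h\psi(h),\qquad w(m)=1 . \tag{10}
$$

We shall also need the continuation $\psi(-z)=\psi(z)[2/K(z)-1]$. It shows that $\psi$ is analytic off $[-m,0]$, and Cauchy's formula now gives

$$
\psi(z)=1+\int_0^m\frac{\mu(u)\,du}{z+u},\qquad \mu(u)=\frac{R\,\psi(u)}{|K(u+i0)|^2}>0 . \tag{11}
$$

In particular $\varphi'=1/\psi$ rises continuously from 0 to 1.

The constants in (7) follow by exchanging orders of integration. Equations (4), (9) and (10) give $(2/\pi)\int_0^\infty(1-D)D^{-1}dy=R\int_0^mdh=Rm$. They also give

$$
R\varphi(1)=R\int_0^m\frac{h\,w'(h)}{w(h)}\,dh=\frac2\pi\int_0^\infty\frac{yD'}{D}\,dy=-\frac2\pi\int_0^\infty\ln D\,dy .
$$

Hence

$$
\lambda+R\varphi(1)=Rm . \tag{12}
$$

With $\rho_k=1$ and $R=M/C$, inequality (7) becomes the announced bound,

$$
\frac1M\sum_{k\le M}\eta_k\le\eta_*(2M/d). \tag{13}
$$

To attain the bound we look for a slice that turns every step above into an equality. We first construct it abstractly and then realize it with atoms.

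Let $H$ now be multiplication by $h$ on $L^2(0,m)$, and let $s(h)=\sqrt{R/w(h)}$. By (9), $\|s\|=1$ and $1-s^\dagger H^2(H^2+y^2)^{-1}s=D(y)$. Put $B=(H^2-Hss^\dagger H)^{1/2}$ and define $U$ by $UH=B$. Since $H$ has dense range, $U$ extends to the whole space and $U^\dagger U+ss^\dagger=1$.

The representation $B=(2/\pi)\int_0^\infty[1-y^2(B^2+y^2)^{-1}]\,dy$ and the rank-one resolvent formula give

$$
H-B=\frac2\pi\int_0^\infty\frac{H}{H^2+y^2}\,ss^\dagger\,\frac{H}{H^2+y^2}\,\frac{y^2\,dy}{D(y)} .
$$

The integral is evaluated by (4). Writing $s_i=s(h_i)$ and $w_i=w(h_i)$, we find for $A=1-U$ the kernels

$$
A(h_1,h_2)=s_1s_2\,h_1\frac{w_1-w_2}{h_1^2-h_2^2},\qquad
(A+A^\dagger)(h_1,h_2)=s_1s_2\frac{w_1-w_2}{h_1-h_2}. \tag{14}
$$

Next let $J$ be the anti-Hermitian operator with principal-value kernel $R/(h_1-h_2)$. It is a truncated Hilbert transform, so $\|J\|\le\pi R$. The Hilbert transform is also bounded on $L^2$ with weight $|h|^r$ for $|r|<1$ [4], and $w$ is comparable to $h^{1-\alpha}$ on $(0,m)$. Therefore $X=w^{1/2}Jw^{-1/2}$ is bounded. Its kernel is $s_1s_2w_1/(h_1-h_2)$, so (14) gives

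$$
X+X^\dagger=A+A^\dagger .
$$

It follows that $V=e^{\epsilon(A-X)}$ is unitary.

Divide the medium into identical cells of thickness $\epsilon$, each described by $(U,s)$, and place the converter $V$ after every cell. At fixed $C$ we have $(Ve^{-\epsilon A})^j=e^{-j\epsilon X}+O(\epsilon)$ in norm. As $\epsilon\to0$ the write map therefore converges in norm to $(W\xi)(x)=s^\dagger e^{-xX}\xi$.

Its singular values can be bounded through $Z=Ww^{1/2}$. With $v_x=e^{-xJ}v$,

$$
(Zv)(x)=\sqrt R\int_0^mv_x(h)\,dh .
$$

The commutator $JH-HJ$ has the constant kernel $-R$. Hence $|(Zv)(x)|^2=-\partial_x\langle v_x,Hv_x\rangle$, and so $\|Z\|^2\le m$ for every $C$.

By the spectral theorem, $ZZ^\dagger$ has the kernel $\int e^{ip(x-x')}d\nu(p)$. Here $\nu$ is a positive measure, independent of $C$, with total mass $Rm$ and support in $|p|\le\pi R$. The norm bound for all $C$ forces $d\nu\le m\,dp/2\pi$, and the total mass then forces equality. Since $w\le1$ on $(0,m)$,

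$$
WW^\dagger\ge ZZ^\dagger=m\,\Pi,\qquad \Pi(x,x')=\frac{\sin\pi R(x-x')}{\pi(x-x')} . \tag{15}
$$

This is the familiar concentration operator on $[0,C]$ [5]. It satisfies $0\le\Pi\le1$, $\operatorname{Tr}\Pi=RC$ and $\operatorname{Tr}(\Pi-\Pi^2)=O(\ln C)$. Consequently at least $RC-O(\ln C)$ of its eigenvalues $p_k$ exceed any fixed number below 1. By (15), $\eta_k\ge mp_k$.

The required cell is an ordinary EIT memory. Set $\Delta=\delta=\gamma_s=0$, and use a uniform control that is a nonzero constant at early times and zero at late times. Let $(U_0,s_0)$ describe this cell on the whole time axis. The energy balance is now an equality, so $E\mapsto(U_0E,s_0^\dagger E)$ is isometric.

This map is also onto. Written in terms of $U_0E$, the second equation of (2) reads $\partial_tP=P+i\sqrt2\,U_0E+i\Omega S$. The atomic equations are then stable when integrated backward from any output and any final $S$. Thus $U_0U_0^\dagger=1$, $U_0s_0=0$ and $\|s_0\|=1$, and the pulses $e_n=(U_0^\dagger)^ns_0$ are orthonormal.

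Following the standard shift model of a contraction [6], we encode $\xi\in L^2(0,m)$ in the pulse

$$
\iota\xi=\sum_{n\ge0}(s^\dagger U^n\xi)\,e_n . \tag{16}
$$

Then $U_0\iota=\iota U$, $s_0^\dagger\iota=s^\dagger$ and $\|\iota\xi\|^2=\|\xi\|^2-\lim_n\|U^n\xi\|^2$.

To see that the limit vanishes, note that $0\le B\le H$. Hence $B=H^{1/2}YH^{1/2}$ with $0\le Y\le1$, and $U^nH^{1/2}=H^{1/2}Y^n$. For $\xi$ in the dense range of $H^{1/2}$, the sequence $U^n\xi$ therefore converges to a vector $\xi_\infty$ with $A\xi_\infty=0$. By (11),

$$
\frac{w_1-w_2}{h_1-h_2}=1+\int_0^m\frac{u\,\mu(u)\,du}{(h_1+u)(h_2+u)} .
$$

Together with (14), this gives $\int_0^m s\,\xi_\infty\,dh/(h+u)=0$ for $0<u<m$. Uniqueness of the Stieltjes transform implies $\xi_\infty=0$. Thus $\iota$ is an isometry, and the EIT cell acts on encoded pulses exactly as $(U,s)$ does.

The physical converter is $\iota V\iota^\dagger$, extended by the identity. Only its action on $M$ pulses matters. These can be confined to a finite time window with arbitrarily small error, after which a fixed delay makes the converter causal. Unitary maps on temporal modes can be built from phase modulation in time and in frequency [7].

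Readout needs no separate optimization. Transposing the Green's function of (2) reverses time and the order of the slices, replaces $\Omega$ by $\Omega^*$, and transposes the passive elements. Every read map, forward or backward, is therefore the transpose of an admissible write map, and its efficiencies $\tilde\eta_k$ also obey (7).

Let $\tau_1\ge\tau_2\ge\dots$ be the efficiencies of the complete memory. Horn's inequality [8] states that

$$
\prod_{k\le M}\tau_k\le\prod_{k\le M}\eta_k\tilde\eta_k\quad\text{for every }M, \tag{17}
$$

even if the spin wave undergoes a passive transformation during storage. With (13) and the arithmetic–geometric mean inequality, this gives $\tau_M\le\eta_*^2$. Conversely, read out our memory with $W^T$. Since $\Pi$ is real, (15) gives $(W^TW)^\dagger W^TW\ge mW^\dagger\Pi W$. The nonzero eigenvalues of the right side are those of $m\Pi^{1/2}WW^\dagger\Pi^{1/2}\ge m^2\Pi^2$, so $\tau_k\ge m^2p_k^2$.

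We have thus obtained the exact trade-off between mode number and efficiency. Designing the memory for a value of $R$ slightly above $2M/d$ absorbs the logarithmic deficit of modes, and $\eta_*$ is continuous. With the supremum taken over all single-pass memories,

$$
\sup\eta_M\to\eta_*(R),\qquad \sup\tau_M\to\eta_*(R)^2\qquad(M,d\to\infty,\ 2M/d\to R). \tag{18}
$$

Expanding the arctangent in (1) gives $-\ln\eta_*=R\ln2-0.119R^3+O(R^5)$, from which the numerical values below are obtained. For $1\ll M\ll d$ the least write error is $(2\ln2)M/d$.

One consequence concerns the number of qubits that can be stored per use with error correction. Parallel pure-loss channels have the quantum capacity $Q=\sum_kq(\tau_k)$, where $q(\tau)=\max\{0,\log_2[\tau/(1-\tau)]\}$ [9]. We show that every single-pass memory obeys

$$
Q\le\frac d2\,\max_{R>0}R\,q\big(\eta_*(R)^2\big)\approx0.166\,d . \tag{19}
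$$

The maximum lies at $R\approx0.20$. By (18), the coefficient is attained as $d\to\infty$.

The task is to exclude any advantage from unequal efficiencies. Since $q(e^u)$ is convex and nondecreasing in $u$, (17) implies

$$
Q\le\sum_kq(\eta_k\tilde\eta_k)\le\frac12\sum_k\big[\kappa(\eta_k)+\kappa(\tilde\eta_k)\big],\qquad\kappa(\eta)=q(\eta^2).
$$

Fix $R$ at the maximizer in (19), and let $\chi(\eta)=\sup_{\rho\ge0}[\rho\eta-\varphi(\rho)]$. In the parametrization $\eta=1/\psi(h)$ we have $\chi'(\eta)=w(h)$. In particular $\chi'(m)=1$, and $\chi(m)=m-\varphi(1)=\lambda/R$ by (12). Optimizing each $\rho_k$ in (7) gives the sum rule

$$
\sum_k\chi(\eta_k)\le RC\,\chi(m). \tag{20}
$$

For $\eta^2>1/2$ the ratio $\chi'/\kappa'$ is proportional to $h(1-\eta^2)=\eta(1+\eta)\,h(\psi-1)$, which increases with $h$ by (11). In this range $\kappa$ is therefore a concave function of $\chi$.

Next, (7) and (18) give $R'\eta_*(R')\le\lambda+R'\varphi(1)$ for all $R'$, with equality at $R'=R$. Differentiating at $R$ gives $R\eta_*'(R)=-\chi(m)$. The maximum condition $\kappa(m)+R\kappa'(m)\eta_*'(R)=0$ then becomes $\kappa'(m)/\chi'(m)=\kappa(m)/\chi(m)$. The tangent to the concave curve at $\eta=m$ thus passes through the origin, and

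$$
\kappa(\eta)\le\kappa(m)\,\chi(\eta)/\chi(m).
$$

This also holds for $\eta^2\le1/2$, where $\kappa=0$. Applying (20) to writing and to reading proves (19).

Most of the available efficiency can be had with no converters, by shaping the control field in space. Take a normalized pulse $f(t)>0$ with $\dot f<f$, for example $f\propto\operatorname{sech}(t/t_p)$ with $t_p>1$. Let $\Delta$ be constant and $\delta=\gamma_s=0$. In a segment $0\le x\le\ell$, put $a=1+\ell-x$ and

$$
\begin{gathered}
E=\frac{af}{1+\ell},\qquad P=\frac{if}{\sqrt2(1+\ell)},\qquad
\Omega=\frac{\dot f-(2a-1-i\Delta)f}{\sqrt2(1+\ell)\,S},\\
|S|^2=\frac{(2a-1)\int_{-\infty}^tf^2dt'-f^2/2}{(1+\ell)^2},\qquad
\partial_t\arg S=\frac{\Delta f^2}{2(1+\ell)^2|S|^2}.
\end{gathered}\tag{21}
$$

The condition $\dot f<f$ keeps $|S|^2$ positive. Substitution verifies the first two equations of (2). The third reduces to $S^*\partial_tS=f[(2a-1+i\Delta)f-\dot f]/2(1+\ell)^2$, which is the second line of (21). The solution is therefore exact, and its efficiency is

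$$
\int_0^\ell\frac{2a-1}{(1+\ell)^2}\,dx=\frac{\ell}{1+\ell}.
$$

For $\ell=C$ this equals $d/(d+2)$, and no choice of $\Omega$, $\Delta$ and $\delta$ does better. Indeed, (3) gives $\partial_x\|E\|^2\le-|S|^2-\|\partial_xE\|^2$. For a normalized input, the Cauchy–Schwarz and triangle inequalities then yield

$$
1-\eta_1\ge\|E(C)\|^2+\int_0^C\|\partial_xE\|^2dx\ge\frac{\big(\|E(C)\|+\int_0^C\|\partial_xE\|\,dx\big)^2}{1+C}\ge\frac1{1+C}.
$$

To store $M$ pulses in separate time bins, use $M$ segments of length $\ell=C/M$ and drive each only during its own bin. The truncation error vanishes as the bins are lengthened. It does so uniformly in $\Delta$, because the evolution is contractive and $|P|,|S|$ in (21) do not depend on $\Delta$. An undriven segment keeps its spin wave, and its transfer function $\exp\{-2\ell/[1+i(\Delta-\omega)]\}$ tends to 1 as $\Delta\to\infty$. The best memory without converters therefore satisfies

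$$
\frac{d}{d+2M}\le\sup\eta_M\le\eta_*(2M/d). \tag{22}
$$

For $M\ll d$ its error lies between $1.39M/d$ and $2M/d$. We have not determined the exact constant for $M>1$ in this restricted class.

The closest earlier results are those of [2] and [3]. Dividing an ensemble into independent memories, as mentioned in [3], and running each with the optimal uniform control of [2] gives the error $2.9M/d$. At a mean write–read efficiency of 70%, Ref. [3] found numerically about $\sqrt d/3$ modes for EIT and $d/25$ modes for echoes with reversible broadening. With 70% required of every mode, Eq. (22) gives $d/10.2$ modes from control shaping alone, and Eq. (18) gives the limit $d/7.7$.

The single-mode value $C/(1+C)$ has the form known from cavity memories [10]. Solving for the control field from a prescribed evolution, as in (21), is also a method taken from cavities [11]. Cavity-like behavior has previously been obtained in free space by sending the signal in from both ends [12]. Other optimality results concern the delay in slow-light structures [13], the bandwidth of stationary resonator interfaces [14] and the tooth shape of atomic frequency combs [15]. We know of no earlier sharp bound on the mode number for arbitrary control in space and time.

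It remains to state the range of the model. Inhomogeneous broadening is covered. For several classes of atoms at the same $x$, the left side of (6) is the average over classes of the expression already bounded, so all upper bounds persist. In this case $d$ is the depth with all classes brought into resonance. The mode number of a frequency comb is not limited by the depth of one tooth [3,16], but it is limited by this total depth.

Equation (2) does assume far fewer photons than atoms. The capacity (19), which is approached with many photons per mode, thus requires a large atom number at the given $d$. We have also assumed one transverse mode, one storage level, one passage of the signal, no gain, and independent spontaneous emission. Cavities, two-sided illumination [12], transverse multiplexing [17] and ordered arrays [18] use resources outside this model. Our optimal memory needs many thin cells and lossless converters. It proves that the bound cannot be lowered, but we do not claim that it is practical.

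In conclusion, the requirement of large optical depth for polariton storage has been sharpened to an exact law. The function (1) limits the efficiency of every single-pass Λ-type memory, is attained for many modes by EIT cells and passive optics, and fixes the quantum capacity per unit depth. At high efficiency, a position-dependent control field alone brings the error within a factor $1/\ln2$ of this limit.

---

[1] M. Fleischhauer and M. D. Lukin, Phys. Rev. Lett. **84**, 5094 (2000).

[2] A. V. Gorshkov *et al.*, Phys. Rev. Lett. **98**, 123601 (2007); A. V. Gorshkov, A. André, M. D. Lukin, and A. S. Sørensen, Phys. Rev. A **76**, 033805 (2007).

[3] J. Nunn *et al.*, Phys. Rev. Lett. **101**, 260502 (2008).

[4] R. Hunt, B. Muckenhoupt, and R. Wheeden, Trans. Amer. Math. Soc. **176**, 227 (1973).

[5] H. J. Landau and H. O. Pollak, Bell Syst. Tech. J. **41**, 1295 (1962).

[6] B. Sz.-Nagy and C. Foias, *Harmonic Analysis of Operators on Hilbert Space* (North-Holland, 1970).

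[7] J. Ashby *et al.*, arXiv:2009.07906.

[8] A. Horn, Proc. Natl. Acad. Sci. USA **36**, 374 (1950).

[9] M. M. Wolf, D. Pérez-García, and G. Giedke, Phys. Rev. Lett. **98**, 130501 (2007).

[10] A. V. Gorshkov, A. André, M. D. Lukin, and A. S. Sørensen, Phys. Rev. A **76**, 033804 (2007).

[11] M. Fleischhauer, S. F. Yelin, and M. D. Lukin, Opt. Commun. **179**, 395 (2000); J. Dilley *et al.*, Phys. Rev. A **85**, 023834 (2012).

[12] J. L. Everett *et al.*, arXiv:1901.07144.

[13] D. A. B. Miller, arXiv:0710.3575.

[14] M. V. Churilov, arXiv:2607.10704.

[15] A. Zang, M. Suchara, and T. Zhong, arXiv:2406.01769.

[16] M. Afzelius, C. Simon, H. de Riedmatten, and N. Gisin, Phys. Rev. A **79**, 052329 (2009).

[17] A. Grodecka-Grad, E. Zeuthen, and A. S. Sørensen, arXiv:1110.6771.

[18] A. Asenjo-Garcia *et al.*, Phys. Rev. X **7**, 031024 (2017); M. T. Manzoni *et al.*, arXiv:1710.06312.
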